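\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}
\title{Simple wild parameters for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
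\maketitle

\begin{abstract}
We determine the restrictions to inertia of the simple wild parameters of Gross and Reeder, for the five exceptional groups and in every residue characteristic. Each of them factors through an explicit tower of at most three Artin--Schreier equations over a tame extension. This gives the monodromy at infinity of the Kloosterman sheaves of types $E_6$, $E_7$ and $E_8$ in every characteristic.
\end{abstract}

\section*{Introduction}
Let $K$ be a complete discretely valued field whose residue field $k$ is algebraically closed of characteristic $p>0$, and let $I$ be its absolute Galois group. The inertia group of a non-archimedean local field is of this form. Let $G$ be a complex simple adjoint group with Lie algebra $\fg$, rank $r$, Coxeter number $h$ and Weyl group $W$. A continuous homomorphism $\rho\colon I\to G$ with finite image is called \emph{simple wild} if
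\[
 \fg^{I}=0 \quad\text{and}\quad \Sw(\fg)=r .
\]
Gross and Reeder introduced this condition in \cite{GR}. They predicted that it is satisfied by the Langlands parameters of simple supercuspidal representations. Heinloth, Ng\^o and Yun found it in the monodromy at infinity of their Kloosterman sheaves \cite{HNY}.

If $p$ does not divide $|W|$, the structure of a simple wild homomorphism is determined in \cite[Proposition 5.6]{GR}: wild inertia lies in a maximal torus, and tame inertia acts by a Coxeter element. For smaller $p$ the classification was left open there. For general linear groups, the relevant Galois representations are described for all $p$ in \cite{BHepi} and \cite{IT}. For exceptional groups there are two sources of examples, the Jordan subgroups used in \cite{GR} and the Deligne--Lusztig curves used in \cite{Gro}.

In this paper, we solve the problem for all exceptional groups and all $p$. The answer is a finite subgroup $D(G,p)=P\rtimes\mu_m$ of $G$, constructed in Section \ref{sec:fin}, where $P$ is a $p$-group of nilpotency class $n\le 3$. Its invariants are as follows.
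\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
G & p & P & m & n & s & \nu_1,\dots,\nu_n & d_1,\dots,d_n\\ \hline
\text{any} & p\nmid h & \bF_p(\mu_h) & h & 1 & 1 & \frac1h & rh\\ \hline
G_2 & 2 & 2^3 & 7 & 1 & 1 & \frac17 & 14\\
G_2 & 3 & 3^{1+2} & 8 & 2 & 3 & \frac18,\ \frac16 & 8,\ 6\\ \hline
F_4 & 2 & 2^{2+3+6} & 21 & 3 & 2 & \frac1{21},\ \frac1{14},\ \frac1{12} & 0,\ 28,\ 24\\
F_4 & 3 & 3^3 & 13 & 1 & 1 & \frac1{13} & 52\\ \hline
E_6 & 2 & 2^{2+3+6} & 21 & 3 & 2 & \frac1{21},\ \frac1{14},\ \frac1{12} & 0,\ 28,\ 48\\
E_6 & 3 & 3^3 & 13 & 1 & 1 & \frac1{13} & 78\\ \hline
E_7 & 2 & 2^{3+6} & 21 & 2 & 8 & \frac1{21},\ \frac3{56} & 21,\ 112\\
E_7 & 3 & 3^{1+3+3} & 26 & 3 & 3 & \frac1{26},\ \frac2{39},\ \frac1{18} & 0,\ 78,\ 54\\ \hline
E_8 & 2 & 2^5 & 31 & 1 & 1 & \frac1{31} & 248\\
E_8 & 3 & 3^{2+8} & 32 & 2 & 27 & \frac1{32},\ \frac7{216} & 32,\ 216\\
E_8 & 5 & 5^3 & 31 & 1 & 1 & \frac1{31} & 248
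\end{array}
\]
The exponents in the third column give the orders of the successive quotients of the lower central series, starting from the bottom. In every row we have
\[
 \nu_i=\frac{1+s^{-1}+\dots+s^{1-i}}{m},\qquad \sum_{i=1}^n d_i\nu_i=r .
\]

We put $q=|\bF_p(\mu_m)|$. If $K$ has characteristic $p$ and $\varpi$ is a uniformizer, the equations
\[
 x^m=\varpi^{-1},\qquad y_0=1,\qquad y_i^q-y_i=x\,y_{i-1}^{s}\quad(1\le i\le n)
\]
define a homomorphism $\theta_\varpi$ from $I$ to an explicit group $\Gamma$ of order $mq^n$. Our result is the following.

\begin{thmn}
Let $G$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.\\
{\rm 1.} Let $\rho\colon I\to G$ be simple wild. Then its image is conjugate to $D(G,p)$, its positive upper breaks are $\nu_1,\dots,\nu_n$, and the part of $\fg$ of slope $\nu_i$ has dimension $d_i$.\\
{\rm 2.} Assume that $K$ has characteristic $p$. There exist surjective homomorphisms $\pi\colon\Gamma\to D(G,p)$. The simple wild homomorphisms $I\to G$ are exactly the conjugates of the composites $\pi\circ\theta_\varpi$, as $\pi$ and $\varpi$ vary.
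\end{thmn}

By \cite{Del}, the group $I/I^1$ with its upper numbering filtration depends only on $k$. All the $\nu_i$ are less than $1$. Hence the theorem also gives existence and a complete list when $K$ has characteristic zero. We work with inertia only, and do not discuss the image of Frobenius.

The rows with $n=1$ are of the two kinds considered in \cite{GR}. The groups for $(G_2,3)$ and $(E_7,2)$ are Borel subgroups of $\mathit{PSU}_3(3)$ and $\mathit{PSU}_3(8)$, and belong to the setting of \cite{Gro}. To our knowledge, the rows $(F_4,2)$, $(E_6,2)$, $(E_7,3)$, $(E_8,3)$ and the completeness of the list are new. A tame extension followed by two Artin--Schreier steps with a Heisenberg Galois group is used in \cite{IT} for general linear groups. The exceptional groups require a third step.

In Section \ref{sec:ram}, we collect three facts on ramification. In Section \ref{sec:fin}, we construct $D(G,p)$. In Section \ref{sec:gal}, we study the tower and show that $\pi\circ\theta_\varpi$ is simple wild.

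In Section \ref{sec:sub}, we begin the converse. The Swan conductor of a reductive subalgebra stable under $\rho$ is equal to its twisted rank. A comparison of twisted Coxeter numbers with the degrees of $W$ then leaves few possibilities for the centralizer of the last ramification group. In Section \ref{sec:im}, we determine the image in each case. In Section \ref{sec:end}, we finish the proof and apply it to Kloosterman sheaves.

\subsection*{Notation}
From now on, $G$ is of exceptional type. For a finite quotient $D$ of $I$, let $D^v$ be the upper numbering filtration, and put $D^{v+}=\bigcup_{u>v}D^u$. A \emph{break} of $D$ is a number $v>0$ with $D^v\ne D^{v+}$. The \emph{slope} of an irreducible representation $V$ is the least $v\ge0$ such that $D^{v+}$ acts trivially. Then $\Sw(V)=v\dim V$, and this is an integer.

For a positive rational number $v$, let $e(v)$ be the prime-to-$p$ part of its denominator. We put $w_i=1+s+\dots+s^{i-1}$. A \emph{Singer element} of $\mathit{GL}_f(\bF_p)$ is an element of order $p^f-1$. We use the standard lists of root subsystems and their normalizers (cf.~\cite{BS}, \cite{Car}).

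\section{General facts on ramification}\label{sec:ram}
Let $D$ be a finite quotient of $I$. We write $D=P\rtimes\langle\sigma\rangle$, where $P=D^{0+}$ and $\sigma$ has order $m$ prime to $p$. In this section $m$ is arbitrary.

\begin{lem}\label{weight}
There is a primitive $m$-th root of unity $\zeta\in k$ such that the following hold.\\
{\rm 1.} For every break $v$, we have $mv\in\bZ[1/p]$. The group $D^v/D^{v+}$ is central in $P/D^{v+}$, and is isomorphic to an additive subgroup of $k$ on which $\sigma$ acts by $\zeta^{mv}$. This root of unity has order $e(v)$.\\
{\rm 2.} The smallest break lies in $m^{-1}\bZ$. If $P$ is abelian, so does every break.
\end{lem}
\begin{proof}
Let $D_j$ be the lower numbering filtration, and let $\zeta$ be the value of the tame character at $\sigma$. By \cite[IV, \S2]{Ser}, the group $D_j/D_{j+1}$ for $j\ge1$ is central in $P/D_{j+1}$, and embeds in $k$ with $\sigma$ acting by $\zeta^j$. The order of $\zeta^j$ therefore divides $|D_j/D_{j+1}|-1$. Hence $m$ divides $j(|D_j|-|D_{j+1}|)$. If $i$ is the lower break corresponding to $v$, then
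\[
 |P|\,mv=\sum_{j=1}^i|D_j|=i|D_i|+\sum_{j=1}^{i-1}j(|D_j|-|D_{j+1}|)\equiv i|D_i| \pmod m .
\]
Composing the embedding with a power of Frobenius gives the first claim. For the smallest break we have $mv=i$. The last assertion is the Hasse--Arf theorem.
\end{proof}

The next inequality is known (cf.~\cite{BHtame}). We include a short proof.

\begin{lem}\label{tame}
We have $\Sw(V)\ge\dim V^\sigma-\dim V^D$ for every complex representation $V$ of $D$.
\end{lem}
\begin{proof}
We may assume that $V$ is irreducible and faithful. The claim is trivial if its slope is at least $1$. Otherwise we may assume $K=k((t^{-1}))$ by \cite{Del}. By \cite[Theorem 1.4.1]{Kat}, the given extension is the completion at $\infty$ of a connected \'etale $D$-covering of $\Gm$ which is tame at $0$. Its quotient by $P$ is a Kummer covering. Hence an inertia group at $0$ is a complement to $P$, and is conjugate to $\langle\sigma\rangle$. We view $V$ as an $\ell$-adic sheaf on $\Gm$, and write $j\colon\Gm\to\mathbb{P}^1$ for the inclusion. The Grothendieck--Ogg--Shafarevich formula gives
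\[
 -\Sw(V)+\dim V^\sigma+\dim V^D=\chi(\mathbb{P}^1,j_*V)\le 2\dim V^D . \qedhere
\]
\end{proof}

We also use a form of the description of breaks by discs (cf.~\cite[Appendice]{Del}, \cite{AS}).

\begin{lem}\label{disc}
Let $L$ be a finite Galois extension of $K=k((x^{-1}))$, and let $a>0$ be rational. Let $R$ be the ring of power series in $\epsilon$, over a completed algebraic closure of $K$, which converge for $|\epsilon|\le|x|^{-a}$. Assume that the continuous $k$-algebra homomorphism $K\to R$, $x\mapsto x+\epsilon$, extends to $L$. Then every break of $\Gal(L/K)$ is less than $1+a$.
\end{lem}
\begin{proof}
Let $u$ be a uniformizer of $L$, and write $x^{-1}=f(u)$ with $f\in k[[T]]$. Let $u(\epsilon)\in R$ be the image of $u$. We may assume $u(0)=u$. We have $f(u(\epsilon))=(x+\epsilon)^{-1}$. Hence $f$ is injective on the image of $\epsilon\mapsto u(\epsilon)$, which is a closed disc $B$ around $u$. In particular, $B$ contains no other conjugate of $u$. Its radius is therefore less than $|u|^{i+1}$, where $i$ is the largest lower break. By Weierstrass preparation, $|f(T)-f(u)|=\prod_g|T-gu|$ for $|T|<1$. Taking the maximum over $B$, we obtain
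\[
 |x|^{-2-a}<|u|^{i+1}\prod_{g\ne1}|u-gu|=|x|^{-1-\varphi(i)},
\]
where $\varphi$ is the Herbrand function. Thus $\varphi(i)<1+a$.
\end{proof}

\section{Finite subgroups}\label{sec:fin}
\subsection{Elementary abelian subgroups}
We quote two results on subgroups which lie in no torus.

\begin{prop}[\cite{Gri}]\label{nontoral}
Let $A$ be an elementary abelian $p$-subgroup of $G$ contained in no torus. Then one of the following holds:
\begin{itemize}
\item $p=2$ and $A$ has rank at most $r+1$.
\item $p=3$, $G\ne G_2$ and $A$ has rank at most $5$.
\item $p=5$, $G=E_8$ and $A$ has rank $3$. Such an $A$ is unique up to conjugacy.
\end{itemize}
\end{prop}

\begin{prop}[\cite{Ale}, \cite{CLSS}, \cite{Eld}]\label{jordan}
Let $(S,p^f)$ be one of
\[
 (G_2,2^3),\quad(D_4,2^3),\quad(F_4,3^3),\quad(E_6,3^3),\quad(E_8,2^5),\quad(E_8,5^3),
\]
with $S$ adjoint. Up to conjugacy, there is a unique subgroup $J\simeq(\bZ/p\bZ)^f$ of $S$ which has no invariants in the Lie algebra, and whose non-trivial characters occur there with equal multiplicities. Its centralizer $C$ is a finite $p$-group, and $N_S(J)/C=\mathit{SL}_f(\bF_p)$.

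For $G_2$ and $F_4$, we have $C=J$. For $D_4$ and $E_6$, the group $J$ lies in the subgroup $G_2$ and $F_4$ respectively, $C$ is not abelian, and $C/J$ is elementary abelian of order $2^6$ and $3^3$ respectively.
\end{prop}

We call $J$ the \emph{Jordan subgroup} of $S$.

\subsection{Construction}\label{constr}
For each row of the table, we construct $D(G,p)=P\rtimes\langle\sigma\rangle\subset G$, with $\sigma$ of order $m$. We write $P=P_1\supset P_2\supset\cdots$ for the lower central series, and put $W_i=P_i/P_{i+1}$. The following properties will hold:
\begin{itemize}
\item[(a)] We have $P_{n+1}=1$. There is a primitive $m$-th root of unity $\zeta\in k$ such that $W_i\simeq\bF_p(\zeta^{w_i})$ for $1\le i\le n$, with $\sigma$ acting by $\zeta^{w_i}$.
\item[(b)] We have $\fg^{D(G,p)}=0$ and $\dim\fg^{P_{i+1}}-\dim\fg^{P_i}=d_i$.
\end{itemize}

We will use the subgroups $M$ of maximal rank of types
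\begin{equation}\label{four}
 A_2\subset G_2,\qquad A_1^7\subset E_7,\qquad A_2^4\subset E_8,\qquad D_4\subset F_4 .
\end{equation}
The center $Z$ of $M$ is elementary abelian of order $3$, $8$, $9$ and $4$ respectively. In each case $\fg^Z$ is the Lie algebra $\fm$ of $M$, and $N_G(M)/M\to\Aut(Z)$ is bijective.

\subsubsection{Abelian case}
Assume $p\nmid h$. Let $T$ be a maximal torus, and let $\sigma\in N_G(T)$ lift a Coxeter element. All such elements are conjugate and have order $h$. Further, $\ft^\sigma=0$, and each primitive $h$-th root of unity is a simple eigenvalue on $\ft$ with a regular eigenvector (\cite{Kos}). We fix $\zeta\in k$ of order $h$. Let $P\subset T[p]$ be the irreducible submodule with eigenvalue $\zeta$.

We check that $\fg^P=\ft$. Suppose that the closed subsystem $\Psi$ of roots trivial on $P$ is not empty. By regularity, $\sigma$ has no eigenvalue of order $h$ on $(X^*(T)/\bZ\Psi)\otimes\mathbb{C}$. Every bad prime of $G$ divides $h$, so $X^*(T)/\bZ\Psi$ has no $p$-torsion. But this group surjects onto the character group of $P$, which is a contradiction. Hence (a) and (b) hold.

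Assume $p\mid h$ and $n=1$. Then $m=h+1$ is a prime. We take for $P$ the Jordan $p$-subgroup of $G$, and for $\sigma$ an element of order $m$ in its normalizer. Proposition \ref{jordan} gives (a) and (b).

\subsubsection{Class two}
Let $M$ be one of the first three groups in \eqref{four}. It has $c=1$, $7$ or $4$ simple factors of type $A_{p-1}$, and $m=c(p^2-1)$. We fix a coset of $M$ in $N_G(M)$ acting on $Z$ by a Singer element. It permutes the factors cyclically. If $p=3$, its $c$-th power is outer on each factor.

Let $H\simeq\bF_p^2$ be the image of the Heisenberg group in the first factor $\mathit{PGL}_p$ of $M/Z$. Its normalizer in $\Aut(\mathfrak{sl}_p)$ is $H\rtimes\mathit{GL}_2(\bF_p)$, and the inner automorphisms form $H\rtimes\mathit{SL}_2(\bF_p)$. Choose a Singer element $\gamma\in\mathit{GL}_2(\bF_p)$, with characteristic polynomial $\chi$. Choose $\sigma$ in the fixed coset so that $\sigma^c$ acts on the first factor by $\gamma$. After multiplying by an element of $Z$, we may assume that $\sigma$ has order $m$. The product $H^c$ of the $\sigma$-conjugates of $H$ is the $\sigma$-module $\bF_p[X]/(\chi(X^c))$. We define a submodule $\overline P$ as follows.
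\begin{itemize}
\item For $G_2$, we put $\overline P=H\simeq\bF_9$.
\item For $E_8$, we put $\overline P=H^4\simeq\bF_{3^8}$. Let $\zeta$ be an eigenvalue of $\sigma$ on it. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we arrange that $\zeta^{28}=\zeta^{-4}$ is an eigenvalue on $Z$.
\item For $E_7$, the module $H^7$ is the sum of $\bF_4$ and two non-isomorphic modules $\bF_{64}$, with mutually inverse eigenvalues of order $21$. Let $\overline P$ be the one with an eigenvalue $\zeta$ such that $\zeta^9$ is an eigenvalue on $Z$.
\end{itemize}
Let $P$ be the inverse image of $\overline P$ in $M$. Since $\overline P$ projects onto each conjugate of $H$, we have $\fg^P=\fm^P=0$. If $P$ were abelian, it would be the product of the non-isomorphic irreducible modules $Z$ and $\overline P$. This is excluded by Proposition \ref{nontoral}. Hence $P_2=Z$, and (a) and (b) hold.

\subsubsection{Class three}
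For $(F_4,2)$, let $M=M'=\mathit{Spin}_8$ be as in \eqref{four}. For $(E_7,3)$, let $M$ be a Levi subgroup of type $E_6$. Its derived group $M'$ is simply connected. In both cases, let $Z$ be the center of $M'$, and put $S=M'/Z$. We have $\fg^Z=\fm$.

Take $\tau\in N_G(M)$, of order $3$ and $2$ respectively, which induces a diagram automorphism of $S$ with fixed group $G_2$ and $F_4$ respectively. In the second case, $\tau$ is a Weyl element of the centralizer $\mathit{PGL}_2$ of $F_4$. Let $J\subset S^\tau$ be the Jordan subgroup, and let $C$ be its centralizer in $S$. We put $l=1+p+p^2$, and take $\sigma_l\in N_{S^\tau}(J)$ of order $l$. We view $S^\tau$ also as a subgroup of $M'$. Let $P$ be the inverse image of $C$ in $M'$, and put $\sigma=\sigma_l\tau$.

On each minuscule representation of $M'$, the group $J$ acts by its regular representation. So its centralizer in $M'$ is abelian, and does not contain $P$. The group $C$ is not abelian, and $J$ and $Z$ are irreducible under $\sigma$. It follows that
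\[
 W_1=C/J,\qquad W_2=J,\qquad W_3=Z .
\]
This gives (b), as $\tau$ inverts the center of $M$ in the case of $E_7$.

We check (a). Since $C^\tau=J$, the element $\tau$ has no non-zero fixed vector in $W_1$. Let $p=3$. The commutator $\bigwedge^2W_1\to W_2$ is surjective, so $\sigma_l$ acts non-trivially on $W_1$. Thus $\sigma$ has an eigenvalue $\zeta$ of order $26$ on $W_1$, the eigenvalue $\zeta^4$ on $W_2$, and the eigenvalue $-1=\zeta^{13}$ on $W_3$.

Let $p=2$. The eight lines of the standard representation are indexed by the dual group $J^\vee$. The group $C$ is an extension of the group $J^\vee$ of translations by the group of even sign changes modulo $\pm1$. The sign changes $\pm J$ form the self-dual Hamming code, so the even sign changes modulo $\pm J$ form another copy of $J^\vee$. Hence, if $\eta$ is an eigenvalue of $\sigma_7$ on $W_1$, its eigenvalues on $W_2$ are $\eta^{-1}$, $\eta^{-2}$ and $\eta^{-4}=\eta^3$. Thus $\sigma$ has an eigenvalue $\zeta$ of order $21$ on $W_1$, and the eigenvalue $\zeta^3$ on $W_2$. It has order $3$ on $W_3$. This proves (a).

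Finally, we put $D(E_6,2)=D(F_4,2)\subset F_4\subset E_6$. The centralizer of $Z$ in $\mathfrak{e}_6$ is a Levi subalgebra of type $D_4$, and $\tau$ has no invariants in its two-dimensional center. Hence (b) holds also in this case.

\section{Galois representations}\label{sec:gal}
In this section $K$ has characteristic $p$. We fix a row of the table. Note that $s^n\le q$.

\subsection{Artin--Schreier tower}
For an $\bF_p$-algebra $R$, let $R\{F\}$ be the twisted polynomial ring with $Fa=a^sF$. We put
\[
 U=\{1+a_1F+\dots+a_nF^n\}\subset\bigl(\bF_q\{F\}/(F^{n+1})\bigr)^\times .
\]
An element $\zeta\in\mu_m$ acts by $F\mapsto\zeta F$, that is, by $a_i\mapsto\zeta^{w_i}a_i$. We put $\Gamma=U\rtimes\mu_m$. Let $U_i$ be the subgroup where $a_1=\dots=a_{i-1}=0$, and put $V_i=U_i/U_{i+1}=\bF_q$. The commutator induces the pairings
\begin{equation}\label{comm}
 \begin{aligned}
 V_1\times V_1\to V_2;&\quad (a,b)\mapsto ab^s-ba^s,\\
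 V_1\times V_2\to V_3;&\quad (a,b)\mapsto ab^s-ba^{s^2}.
 \end{aligned}
\end{equation}
For a generator $\zeta$ of $\mu_m$, the elements $\zeta^{w_1},\dots,\zeta^{w_n}$ have distinct orders in every row.

Let $\varpi$ be a uniformizer. We put $y=1+y_1F+\dots+y_nF^n$, and write $y^{(q)}$ for the result of raising the coefficients to the $q$-th power. The equations in the introduction read
\[
 x^m=\varpi^{-1},\qquad y^{(q)}=(1+xF)\,y .
\]
Their solutions form a $\Gamma$-torsor: $U$ acts by right multiplication on $y$, and $\zeta\in\mu_m$ acts by $(x,y_i)\mapsto(\zeta x,\zeta^{w_i}y_i)$. This defines $\theta_\varpi\colon I\to\Gamma$ up to conjugacy.

\begin{lem}\label{tower}
The homomorphism $\theta_\varpi$ is surjective modulo $U_2$. It maps $I^{\nu_i+}$ into $U_{i+1}$ for $1\le i\le n$.
\end{lem}
\begin{proof}
The first claim holds because $K(x,y_1)$ is totally ramified of degree $mq$. For the second, we apply Lemma \ref{disc} over $K(x)=k((x^{-1}))$. Fix $i$ and a rational number $a>m\nu_i-1$. It suffices to solve the first $i$ equations in $R$, with $x$ replaced by $x+\epsilon$. Writing the solutions as $y_j+\delta_j$ with $\delta_0=0$, we need
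\[
 \delta_j^q-\delta_j=\epsilon\,y_{j-1}^s+(x+\epsilon)\,\delta_{j-1}^s .
\]
If the right hand side has norm less than $1$, there is a solution with the same norm.

We measure norms by their logarithms to the base $|x|$. The sizes of $y_1$ and $y_2$ are $1/q$ and $(1+s/q)/q$. For $j=1$, the right hand side has size $-a<0$. For $j=2$, it has size at most
\[
 b=\max\{s/q-a,\ 1-sa\},
\]
which is negative because $a>1/s$ and $s^2\le q$. If $i=3$, then $a>s^{-1}+s^{-2}$ and $s^3\le q$, so that $b<-1/s$. The size for $j=3$ is then at most
\[
 \max\{s(1+s/q)/q-a,\ 1+sb\}<0 . \qedhere
\]
\end{proof}

\subsection{Quotients}
We write $D(G,p)=P\rtimes\langle\sigma\rangle$, and identify $\sigma$ with $\zeta\in\mu_m$ as in (a).

\begin{prop}\label{lift}
Every $\mu_m$-equivariant isomorphism $V_1\simeq W_1$ lifts to an equivariant surjective homomorphism $U\to P$.
\end{prop}
\begin{proof}
Any lift is surjective, since $P_2=[P,P]$. We lift one step at a time. Suppose that an equivariant map $U/U_i\to P/P_i$ is given. For an equivariant homomorphism $\lambda\colon V_i\to W_i$, let $E$ be the Baer difference of the pullback of $P/P_{i+1}$ and the pushout of $U/U_{i+1}$ along $\lambda$. It is a central extension of $U/U_i$ by $W_i$. We need a $\lambda$ for which $E$ splits equivariantly.

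We regard $W_i$ as a subgroup of $k$. We will find an additive map $\lambda\colon V_i\to k$ which carries \eqref{comm} to the commutator pairing coming from $P$. On the subgroup generated by the values of \eqref{comm}, such a map is automatically equivariant with values in $W_i$. We then redefine it to be zero on a stable complement. We also use that an abelian $p$-group with an action of $\mu_m$ is the product of its isotypic parts.

Let $i=2$, and write $q=p^f$. The commutator $V_1\times V_1\to W_2$ is alternating. It is therefore a $k$-linear combination of the functions $a^{p^u}b^{p^v}-b^{p^u}a^{p^v}$ with $0\le u<v<f$. By equivariance, only terms with $p^u+p^v\equiv1+s\pmod m$ occur. The possible sets $\{p^u,p^v\}$ modulo $m$ are as follows:
\[
\begin{array}{c|l}
(m,s) & \{p^u,p^v\}\\ \hline
(8,3),\ (26,3) & \{1,3\}\\
(21,8) & \{1,8\}\\
(21,2) & \{1,2\},\ \{8,16\}\\
(32,27) & \{1,27\},\ \{9,19\},\ \{17,11\},\ \{25,3\}.
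\end{array}
\]
Each has the form $\{p^j,p^js\}$. Hence the commutator is an additive function of $ab^s-ba^s$, which gives $\lambda$. Then $E$ is abelian. It splits, since $V_1$ and $W_2$ have no common constituent.

Let $i=3$, so that $s=p$ and $w_3=l\in\{7,13\}$. Let $\beta\colon V_1\times V_2\to W_3$ be the commutator pairing obtained from $P$. If the monomial $a^{p^u}b^{p^v}$ occurs in $\beta$, then $p^u+(1+p)p^v\equiv0\pmod l$. This means $u\equiv v+2\pmod3$. As $f=6$ for $p=2$ and $f=3$ for $p=3$, we can write
\[
 \beta(a,b)=\lambda_1(ab^p)-\lambda_2(ba^{p^2})
\]
with additive maps $\lambda_1$ and $\lambda_2$, where $\lambda_2=0$ if $p=3$. The Jacobi identity in the graded Lie ring of $P$ gives
\[
 (\lambda_1-\lambda_2)\bigl(\Delta(a_0,a_1,a_2)\bigr)=0,\qquad
 \Delta(a_0,a_1,a_2)=\det\bigl(a_u^{p^v}\bigr)_{0\le u,v\le2},
\]
for all $a_0,a_1,a_2\in\bF_q$.

If $p=2$, the six functions $\Delta^{2^j}$ involve disjoint sets of monomials. Hence $\lambda_1=\lambda_2$, and we take this map as $\lambda$. If $p=3$, the values of $\Delta$ form $\bF_3$, which is the kernel of $t\mapsto t-t^9$ on $\bF_{27}$. Hence $\lambda_1(t)=\lambda(t-t^9)$ for some additive $\lambda$, and $\beta(a,b)=\lambda(ab^3-ba^9)$.

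With this $\lambda$, the inverse image of $V_2$ in $E$ is central. It splits equivariantly as $V_2\times W_3$. The extension $E/V_2$ of $V_1$ by $W_3$ is abelian, because $p^u+p^v\not\equiv0\pmod l$ for all $u$ and $v$. So it splits. We obtain an equivariant retraction $E\to W_3$, which splits $E$.
\end{proof}

\begin{prop}\label{exist}
There is a surjection $\pi\colon\Gamma\to D(G,p)$. For every such $\pi$ and every $\varpi$, the homomorphism $\pi\circ\theta_\varpi$ is simple wild, and maps $I^{\nu_i+}$ into $P_{i+1}$.
\end{prop}
\begin{proof}
The existence follows from Proposition \ref{lift}. Any surjection maps $U_i$ into $P_i$, because $\mu_m$ acts on the layers with distinct orders. By Lemma \ref{tower} and $P_2=[P,P]$, the composite is onto $D(G,p)$, and it maps $I^{\nu_i+}$ into $P_{i+1}$. Hence (b) gives $\fg^I=0$ and
\[
 \Sw(\fg)\le\sum_{i=1}^n d_i\nu_i=r .
\]
On the other hand, $\Sw(\fg)\ge\dim\fg^\sigma\ge r$ by Lemma \ref{tame}.
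\end{proof}

\section{Stable subalgebras}\label{sec:sub}
In this section and the next, $K$ has arbitrary characteristic and $\rho\colon I\to G$ is any simple wild homomorphism. We write its image as $D=P\rtimes\langle\sigma\rangle$, as in Section \ref{sec:ram}. Let $\nu$ be the largest break. We put
\[
 A=D^\nu,\qquad M=Z_G(A)^\circ,\qquad \fm=\fg^A .
\]
The constituents of $\fg/\fm$ have slope $\nu$, and those of $\fm$ have smaller slopes.

\begin{lem}\label{equal}
The subalgebra $\fg^\sigma$ is a Cartan subalgebra. For every $D$-stable subspace $V\subset\fg$, we have $\Sw(V)=\dim V^\sigma$.
\end{lem}
\begin{proof}
We have $\dim\fg^\sigma\ge r=\Sw(\fg)$ and $\fg^D=0$. Hence Lemma \ref{tame} is an equality for each summand of $\fg$, and $\sigma$ is regular.
\end{proof}

\subsection{Blocks}
By a \emph{stable subalgebra} we mean the Lie algebra $\fl$ of a connected reductive subgroup normalized by $D$. A \emph{block} of $\fl$ is the sum $\fb$ of a $\sigma$-orbit of simple factors. If there are $c$ factors of type $X$, and $\sigma^c$ induces a diagram automorphism of order $j$ on each, we say that $\fb$ has type ${}^jX^c$. Both $c$ and $j$ are prime to $p$.

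The algebra $\fb^\sigma$ is abelian by Lemma \ref{equal}. Hence its dimension is the number $r(\fb)$ of orbits of $\sigma$ on the Dynkin diagram of $\fb$. We define $h(\fb)$ by
\[
 \dim\fb=\rk\fb+r(\fb)h(\fb).
\]
It is $c$ times the twisted Coxeter number of ${}^jX$. The latter is the usual Coxeter number if $j=1$. It is $4i+2$ for ${}^2A_{2i}$ and ${}^2A_{2i+1}$, and it is $2i$, $12$ and $18$ for ${}^2D_i$, ${}^3D_4$ and ${}^2E_6$ respectively.

\begin{lem}\label{degree}
The number $h(\fb)$ divides one of the degrees of $W$. Further, $\rk\fb\ge\phi(h(\fb))$, where $\phi$ is Euler's function.
\end{lem}
\begin{proof}
By the theory of twisted Coxeter elements (\cite[\S7]{Spr}), some element of $G$ normalizes a maximal torus $T_\fb$ of the block and has an eigenvalue of order $h(\fb)$ on it. This gives the inequality. Any element of $N_G(T_\fb)$ acts on $T_\fb$ as an element of $W$, by the conjugacy of maximal tori in $Z_G(T_\fb)$. The order of an eigenvalue of an element of $W$ divides a degree (\cite[Theorem 3.4]{Spr}).
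\end{proof}

\begin{defn}
A stable subalgebra $\fl$ is called shallow if $\dim\fl>(h+1)\Sw(\fl)$.
\end{defn}

Since $\dim\fg=(h+1)r$, this says that the average slope of $\fl$ is less than that of $\fg$.

\begin{lem}\label{shallow}
Let $\fl$ be shallow, with center $\fz$. Then $\fz^\sigma=0$, and $P$ acts trivially on $\fz$. The algebra $\fl$ has at most one block, whose type appears in the following list:
\[
\begin{array}{c|l|l}
G & h(\fb)=h & h(\fb)<h\\ \hline
G_2 & {}^2A_2 & \\
F_4 & {}^3D_4 & \\
E_6 & {}^3D_4,\ F_4,\ {}^2A_2^2,\ G_2^2 & A_1^4\\
E_7 & {}^2E_6,\ {}^2A_2^3,\ G_2^3 & A_1^7\\
E_8 & & {}^2A_2^4 .
\end{array}
\]
\end{lem}
\begin{proof}
By Lemma \ref{equal}, the assumption reads
\[
 (h+1)\dim\fz^\sigma+\sum_\fb r(\fb)\bigl(h+1-h(\fb)\bigr)<\rk\fl\le r .
\]
Each summand is positive by Lemma \ref{degree}. Hence $\fz^\sigma=0$, and $\Sw(\fz)=0$.

Suppose $h(\fb)<h$. Then $h(\fb)$ is a divisor of a degree with $h+1-h(\fb)<r$. This leaves $8$ and $9$ for $E_6$, $14$ for $E_7$, and $24$ for $E_8$. In each case the inequality forces $r(\fb)=1$. So the type is $A_1^c$ with $h(\fb)=2c$, or ${}^2A_2^c$ with $h(\fb)=6c$. Together with $\rk\fb\le r$, this gives the last column.

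Suppose $h(\fb)=h$. If $\rk\fb=r$, the block is given by a proper closed subsystem of full rank whose components are conjugate. These subsystems are
\begin{gather*}
 A_2\subset G_2,\qquad B_4,\ D_4,\ A_1^4\subset F_4,\qquad A_2^3\subset E_6,\qquad A_7,\ A_1^7\subset E_7,\\
 A_8,\ D_8,\ A_4^2,\ D_4^2,\ A_2^4,\ A_1^8\subset E_8 .
\end{gather*}
Among their twists, only ${}^2A_2\subset G_2$ and ${}^3D_4\subset F_4$ have $h(\fb)=h$. Otherwise $\phi(h)\le\rk\fb<r$. Then $G=E_6$ and the rank is $4$ or $5$, or $G=E_7$ and the rank is $6$. The values of the twisted Coxeter numbers give the remaining entries.

Every listed block has rank greater than $r/2$, so there is at most one.
\end{proof}

\subsection{Centralizer of the last ramification group}

\begin{prop}\label{cent}
Assume $\fm\ne0$. Then $M$ has rank $r$, and $A$ lies in its center. Either $M$ is a torus and $\nu=1/h$, or its block and $\nu$ are as follows:
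\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
G & G_2 & E_7 & E_8 & F_4 & E_6 & E_7\\ \hline
\fb & {}^2A_2 & A_1^7 & {}^2A_2^4 & {}^3D_4 & {}^3D_4 & {}^2E_6\\
\nu & 1/6 & 3/56 & 7/216 & 1/12 & 1/12 & 1/18 .
\end{array}
\]
\end{prop}
\begin{proof}
Let $\fl$ be a proper stable subalgebra containing $\fm$. The quotient $\fg/\fl$ is pure of slope $\nu$, and the average slope of $\fl$ is smaller. Hence $\fl$ is shallow. Let $\fb$ be its block, and put $r(\fb)=0$ if there is none. From $\nu\dim(\fg/\fl)=r-r(\fb)$, we obtain
\begin{equation}\label{nu}
 \frac1\nu=h+\frac{(r-\rk\fl)+r(\fb)\bigl(h-h(\fb)\bigr)}{r-r(\fb)} .
\end{equation}

Assume that the center $\fz$ of $\fm$ is not zero, and let $\fl$ be its centralizer. This is a proper Levi subalgebra. No type in the last column of Lemma \ref{shallow} is the type of a proper Levi subalgebra. Hence $\nu=1/h$. Applying \eqref{nu} to $\fm$, we see that $\rk\fm=r$, and that $h(\fb)=h$ if $\fm$ has a block $\fb$.

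Assume that $\fz=0$ and $\rk\fm<r$. Then $A$ lies in no torus, and $G$ is $E_6$ or $E_7$, so $p\le3$. Semisimple algebras of types $A_1^4$ and $F_4$ are not shallow in $E_6$. For the other types, \eqref{nu} gives
\[
\begin{array}{c|ccccc}
\fm & {}^2A_2^2 & {}^3D_4,\ G_2^2 & {}^2A_2^3 & G_2^3 & {}^2E_6\\ \hline
\nu & 5/62 & 2/25 & 6/109 & 5/91 & 3/55 .
\end{array}
\]
In the first case $p\ne2$, because $c=2$. By Lemma \ref{weight}, the rank of $A$ is at least the order of $p$ modulo $e(\nu)$. In all the cases, this order exceeds $8$ if $p=2$, and exceeds $5$ if $p=3$. This contradicts Proposition \ref{nontoral}.

Thus $M$ has rank $r$, and $A\subset Z_G(M)=Z(M)$. In types $E_6$ and $E_7$, the block is then simply laced. It remains to exclude two types.

For ${}^2A_2^2\subset E_6$, the image of $\sigma$ in $N_G(M)/M$ would have order divisible by $4$. But this group is dihedral of order $12$. For ${}^2A_2^3\subset E_7$, we have $p\ne3$ and $\nu=1/18$, so $9$ divides $e(\nu)$. But $Z(M)$ is an extension of $\bZ/3\bZ$ by $\Gm$. Hence $A\subset\Gm$, and $\sigma$ acts on $A$ with order at most $2$. This is again a contradiction.

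The values of $\nu$ follow from \eqref{nu}.
\end{proof}

\section{Image of inertia}\label{sec:im}
In each case, we show that $D$ is conjugate to $D(G,p)$, that its breaks are $\nu_1,\dots,\nu_n$, and that $D^{\nu_i}=P_i$.

\subsection{Abelian case}

\begin{prop}\label{caseone}
If $\fm=0$, then $(G,p)$ is a row with $p\mid h$ and $n=1$. If $M$ is a maximal torus, then $p\nmid h$. In both cases, $D$ is conjugate to $D(G,p)$ and has the single break $\nu_1$.
\end{prop}
\begin{proof}
Assume $\fm=0$. Then $\nu=1/(h+1)$, and $A$ lies in no torus. So $p\le5$ and $e(\nu)=h+1$. The element $\sigma$ permutes the eigenspaces of $A$ in orbits of length $h+1$. Hence
\[
 \dim\fg^{\sigma^{h+1}}=(h+1)\dim\fg^\sigma=\dim\fg ,
\]
and $\sigma$ has order $h+1$. By Lemma \ref{weight}.2, there is no smaller break, so $P=A$.

The rank of $A$ is a multiple of the order of $p$ modulo $h+1$. By Proposition \ref{nontoral}, the pair $(G,|A|)$ is one of
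\[
 (G_2,2^3),\quad(F_4,3^3),\quad(E_6,3^3),\quad(E_8,2^5),\quad(E_8,5^3).
\]In the first four cases, $\sigma$ and inversion together permute the non-trivial characters of $A$ transitively. So $A$ is the Jordan subgroup. In the last case, the same follows from Proposition \ref{nontoral}. The group $\langle\sigma\rangle$ is a Sylow subgroup of $N_G(A)$, which proves the conjugacy.

Assume that $M=T$ is a maximal torus. By Lemma \ref{shallow}, we have $P\subset T$. Since $\nu=1/h$, Lemma \ref{weight}.2 gives $p\nmid h$. The argument above, applied to $\fg/\ft$, shows that $\sigma^h=1$ and $P=A$. Now $\sigma$ has an eigenvalue of order $h$ on $T[p]$, and hence on $\ft$. Therefore it lifts a Coxeter element (\cite{Kos}), and so does every generator of $\langle\sigma\rangle$. One of these generators has the eigenvalue $\zeta$ fixed in Subsection \ref{constr} on $A$. Since the eigenvalues of order $h$ are simple, $D$ is conjugate to $D(G,p)$.
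\end{proof}

\subsection{Reduction to the derived group}
We assume from now on that $\fm$ has a block $\fs=[\fm,\fm]$. Let $M'$ be the derived group of $M$. We write $\overline D$ and $\overline P$ for the images of $D$ and $P$ in $\Aut(\fs)$.

\begin{lem}\label{derived}
In the six cases of Proposition \ref{cent}, we have $p=3,2,3,2,2,3$ respectively. In each case, $A$ is the center of $M'$ and $P\subset M'$.
\end{lem}
\begin{proof}
In the first four cases, $M$ is as in \eqref{four}. The inclusion $A\subset Z$ determines $p$, and then $e(\nu)=|Z|-1$. Hence $A=Z$ by Lemma \ref{weight}, and $\sigma$ acts on it by a Singer element. Since $P$ centralizes $A$, we have $P\subset M$.

In the last two cases, $M$ is a Levi subgroup and $Z(M)$ is a torus. By Lemma \ref{shallow}, we have $P\subset M$. The order $j$ of $\sigma$ modulo $M$ is $3$ and $2$ respectively. Since $e(\nu)$ divides $j$, we get $p=2$ and $p=3$, and $A=Z(M)[p]=Z(M')$. The group $D\cap M$ corresponds to a tame extension of degree $j$, over which all breaks are at most $j\nu<1$. By the Hasse--Arf theorem, $P$ has trivial image in the torus $M/M'$.
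\end{proof}

In particular, $\overline P=P/A$. The breaks of $D$ are those of $\overline D$, together with $\nu$.

\subsection{Class two}

\begin{prop}\label{casetwo}
In the first three cases of Proposition \ref{cent}, $D$ is conjugate to $D(G,p)$, and its breaks are $\nu_1$ and $\nu_2$.
\end{prop}
\begin{proof}
We put $m=\dim\fm$, which is $8$, $21$ or $32$. By Lemma \ref{equal}, we have $\Sw(\fm)=1$. Hence $\fm/\fm^P$ is irreducible. Its slope is less than $\nu$, so
\[
 \dim\fm^P<m-1/\nu=2,\ 7/3,\ 8/7
\]
respectively. This dimension is divisible by the number $c=1,7,4$ of simple factors. So $\fm^P=0$, except possibly for $G_2$. In that case, the centralizer in $\mathfrak{sl}_3$ of a one-dimensional torus $\fm^P$ would be $D$-stable of dimension $2$ or $4$. This contradicts the irreducibility. Hence $\fm$ is irreducible of slope $1/m$.

By Lemma \ref{weight}, the last ramification group of $\overline D$ has $m$ distinct characters on $\fm$, which $\sigma$ permutes cyclically. As $\fm^\sigma\ne0$, the element $\sigma^m$ acts trivially on $\fm$. It then lies in the $p$-group $Z$, so $\sigma$ has order $m$. By Lemma \ref{weight}.2, the only break of $\overline D$ is $1/m$. The characters of $\overline P$ are generated by one orbit. Hence $\overline P\simeq\bF_p(\mu_m)$, with $\sigma$ acting by some $\zeta$ of order $m$. By Lemma \ref{weight} and $m\nu=w_2/s$,
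\begin{equation}\label{rel}
 \zeta^{w_2}\ \text{is an eigenvalue of $\sigma$ on $Z$.}
\end{equation}

We compare $D$ with the group in Subsection \ref{constr}. The subgroups generated by Singer elements are conjugate. After conjugating and changing the generator, we may therefore assume that $\sigma$ lies in the coset fixed there. The projection of $\overline P$ to the first factor is abelian and has no invariants in $\mathfrak{sl}_p$. We may thus assume that it is $H$.

The characteristic polynomial of $\sigma^c$ on $H$ is $\chi$. This is automatic for $E_7$, follows from \eqref{rel} for $E_8$, and holds for $G_2$ after possibly inverting $\sigma$. The elements of $H\rtimes\mathit{GL}_2(\bF_p)$ with characteristic polynomial $\chi$ are conjugate under $H\rtimes\mathit{SL}_2(\bF_p)$. So we may assume that $\sigma^c$ acts on the first factor by $\gamma$. Conjugating by the other factors, we make $\sigma$ agree modulo $Z$ with the element chosen there. Then $\overline P\subset H^c$, and \eqref{rel} identifies it with the chosen submodule. Hence $D=D(G,p)$.
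\end{proof}

\subsection{Class three}

\begin{lem}\label{fold}
In the case ${}^3D_4\subset E_6$, the homomorphism $\rho$ is conjugate to a simple wild homomorphism into $F_4$, for which the block is ${}^3D_4$.
\end{lem}
\begin{proof}
We may assume $M'\subset F_4$. Then $N_G(M)=Z(M)\cdot N_{F_4}(M')$. Since $\fz^\sigma=0$, the map $z\mapsto z\,\sigma(z)^{-1}$ is surjective on the torus $Z(M)$. Conjugating by $Z(M)$, we may therefore assume $\sigma\in F_4$. By Lemma \ref{derived}, we have $D\subset F_4$. By Lemma \ref{equal}, we have $\Sw(\mathfrak{f}_4)=4$.
\end{proof}

It remains to treat ${}^3D_4\subset F_4$ and ${}^2E_6\subset E_7$. Here $(\dim\fs,\Sw(\fs))$ is $(28,2)$ and $(78,4)$ respectively. Let $\nu'<\nu$ be the largest break of $\overline D$, and put $\overline A=\overline D{}^{\nu'}$.

\begin{lem}\label{second}
We have $\nu'=\nu_2$, and $\overline A$ is the Jordan subgroup of $S=M'/A$.
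\end{lem}
\begin{proof}
Suppose that $\fm'=\fs^{\overline A}$ is not zero. Let $\fl$ be a stable subalgebra with $\fm'\subset\fl\subsetneq\fs$. Its average slope is less than that of $\fs$, so it is shallow. It has no block by Lemma \ref{shallow}. Indeed, for $E_7$ the rank is at most $6$, and $c=3$ is excluded by $p=3$.

Thus $\fm'$ is abelian, and so is its centralizer in $\fs$. This centralizer is a Cartan subalgebra on which $P$ acts trivially, so it equals $\fm'$. We obtain $\nu'=\Sw(\fs)/(\dim\fs-\rk\fs)=\nu$, a contradiction. Hence $\fm'=0$, and $\nu'$ is $1/14$ and $2/39$ respectively.

By the integrality of Swan conductors, $\fs$ has at most two irreducible constituents. In each of them, the characters of $\overline A$ form a single $\sigma$-orbit, of length $7$ and $13$ respectively.

Let $p=3$. Since $\fs$ is self-dual, there are two mutually inverse orbits. Hence $|\overline A|=27$, and every non-trivial character has multiplicity $3$. Let $p=2$. An orbit is the set of non-zero elements of an $\bF_8$-line. If two different orbits occurred, the common kernel of one of them would have a fixed subalgebra of dimension $14$ and Swan conductor $1$. This would be shallow, which contradicts Lemma \ref{shallow}. Hence $|\overline A|=8$, and every non-trivial character has multiplicity $4$. The claim follows from Proposition \ref{jordan}.
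\end{proof}

\begin{prop}\label{casethree}
In the last three cases of Proposition \ref{cent}, $D$ is conjugate to $D(G,p)$, and its breaks are $\nu_1$, $\nu_2$ and $\nu_3$.
\end{prop}
\begin{proof}
By Lemma \ref{fold}, we may assume that $G$ is $F_4$ or $E_7$. By Lemma \ref{second}, we may assume $\overline A=J$, so that $\overline P\subset C$. Let $m$ be $21$ and $26$ respectively. The element $\sigma^m$ acts on $\fs$ by an inner automorphism centralizing $J$. As $C$ is a $p$-group, it acts trivially. Hence $\sigma$ has order exactly $m$ in $\overline D$.

We have $m\nu'<2$. By Lemma \ref{weight}, the smallest break of $\overline D$ is $1/m$, and the corresponding layer has order at least $|\bF_p(\mu_m)|=|C/J|$. Therefore $\overline P=C$, and there are no further breaks.

We have $N_{\Aut(\fs)}(J)/C=\mathit{SL}_3(\bF_p)\times\Out(\fs)$. The image of $\langle\sigma\rangle$ is the product of a Sylow $l$-subgroup of the first factor with $\langle\tau\rangle$. After conjugation, $\overline D$ is thus the image of $D(G,p)$. For $F_4$, this gives $D=D(G,p)$. For $E_7$, the group $D$ is generated by $P$ and $z\sigma_l\tau$ for some $z\in Z(M)=\Gm$. Since $\tau$ inverts $Z(M)$, conjugation by $Z(M)$ removes $z$.
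\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of the theorem]
By Proposition \ref{cent}, every simple wild $\rho$ falls under Proposition \ref{caseone}, \ref{casetwo} or \ref{casethree}. Their proofs give $D=D(G,p)$ after conjugation, with $D^{\nu_i}=P_i$. The dimensions $d_i$ are then given by (b). This proves the first claim.

Assume that $K$ has characteristic $p$. By Proposition \ref{exist}, it remains to write a given simple wild $\rho$ in the required form. Let $K'=K(x)$ be the tame extension of degree $m$, where $x^{-m}$ is a uniformizer of $K$. Let $I'\subset I$ be its Galois group.

The homomorphisms $I'\to\bF_p$ with break at most $1$ are the Artin--Schreier classes of $ax$ for $a\in k$. Those which factor through $W_1$ form a $\mu_m$-stable subgroup of $k$ of order $q$, that is, an $\bF_q$-line. Rescaling $x$, we may assume that this line is $\bF_q$. We put $\varpi=x^{-m}$. Then $\rho$ modulo $P_2$ cuts out $K(x,y_1)$. So it is the composite of $\theta_\varpi$ with an isomorphism $\Gamma/U_2\simeq D/P_2$. Property (a) holds for any generator of any complement to $P$. Hence this isomorphism lifts to a surjection $\pi\colon\Gamma\to D$, by Proposition \ref{lift}. We put $\rho'=\pi\circ\theta_\varpi$.

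Suppose that $\rho\equiv\rho'$ modulo $P_i$, where $2\le i\le n$. Then $g\mapsto\rho(g)\rho'(g)^{-1}$ defines a cocycle $I\to W_i$, which is trivial on $I^{\nu_i+}$. Its restriction to $I'$ is an equivariant homomorphism whose breaks are at most $m\nu_i<2$. If it were non-trivial, its only break would be $1$, and $\mu_m$ would act faithfully on its image. But $\zeta^{w_i}$ has order less than $m$. So the cocycle factors through $\mu_m$, and is a coboundary. After conjugation by $P_i$, we have $\rho\equiv\rho'$ modulo $P_{i+1}$. By induction, $\rho$ is conjugate to $\rho'$.
\end{proof}

Let $G$ be of type $E_6$, $E_7$ or $E_8$. Let $\mathrm{Kl}_G(\phi,\chi)$ be a Kloosterman $G$-local system of \cite{HNY} on $\Gm$ over a finite field of characteristic $p$, attached to the split simply connected group dual to $G$. By \cite[Theorem 2]{HNY}, its adjoint sheaf has Swan conductor $r$ at $\infty$ and no inertia invariants there. In the simply laced case, that result has no restriction on $p$. We identify $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$.

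\begin{cor}
For every $p$, the geometric monodromy of $\mathrm{Kl}_G(\phi,\chi)$ at $\infty$ is conjugate to some $\pi\circ\theta_\varpi$. Its image is conjugate to $D(G,p)$, and its breaks are $\nu_1,\dots,\nu_n$.
\end{cor}
\begin{proof}
The nilpotent operator in Grothendieck's monodromy theorem is an inertia invariant element of $\fg$, and hence is zero. So inertia has finite image, and the theorem applies.
\end{proof}

\end{document}
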